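\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cZ{{\mathcal Z}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\M{\mathbb{M}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\U{\mathbb{U}}
\def\Z{\mathbb{Z}}
\def\fg{\mathfrak g}
\def\fn{\mathfrak n}
\def\ovQ{\overline{\Q}}
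\def\Kab{\K^{\mathrm{ab}}}
\def\Krad{\K^{\mathrm{rad}}}
\def\Gal{\operatorname{Gal}}
\def\ord{\operatorname{ord}}
\def\gen#1{\langle#1\rangle}

\begin{document}

\title[Bounded house in rational semigroup dynamics]
{On algebraic integers of bounded house in rational semigroup dynamics over radical and $\ell$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a semigroup generated by finitely many rational functions of degree at least two over a number field $\K$, and containing no power, Chebyshev or Latt\`es map. We prove that each backward orbit has only finitely many points in the compositum of the maximal abelian extension of $\K$, all radicals of elements of $\K$, and finitely many $\ell$-adic Lie extensions satisfying a condition on inertia. This extends the theorem of Ostafe and Young on algebraic integers of bounded house from polynomials to arbitrary rational functions, and from the cyclotomic closure to these fields. The hypothesis on the semigroup is weaker than theirs and is best possible. We also bound heights along orbits from below and, over the cyclotomic closure, give an exact finiteness criterion valid for every such set of generators, exceptional or not.
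\end{abstract}

\maketitle

\section{Introduction and statements}

\subsection{Motivation}

Let $\K$ be a number field and let $\cF=\{f_1,\ldots,f_s\}\subset\K(X)$ consist of functions of degree at least $2$. We write $\gen\cF$ for the semigroup that they generate under composition. For $A\ge1$, let $\cH_A$ be the set of algebraic integers of house at most $A$, that is, with all conjugates of modulus at most $A$. For an algebraic extension $\LL$ of $\K$ we put
$$
\cS_A(\cF;\LL)=\{\alpha\in\LL \mid g(\alpha)\in\cH_A \text{ for some } g\in\gen\cF\}.
$$

Building on~\cite{Chen,DZ,Ost}, Ostafe and Young~\cite[Theorem~1.4]{OY} proved that this set is finite for the cyclotomic closure $\LL=\K^c$ under three conditions: the $f_i$ are polynomials, $\cF$ is non-special in the sense of~\cite[Definition~1.1]{OY}, and each $f_i(\K^c)\cap\cH_A$ is finite. The third condition is plainly necessary. Their proof rests on Loxton's theorem on cyclotomic integers. They observe that it does not appear to reach general rational functions~\cite[Remark~1.12]{OY}, and they ask for analogues over the fields $\K_\Gamma$ generated by all roots of the elements of a finitely generated group $\Gamma\subset\K^*$~\cite[Section~4]{OY}.

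Loxton's theorem has since been applied in higher dimension~\cite{JXZ,Mel}. For a single rational function, the work of Looper~\cite{Loo} and of Ferraguti, Ostafe and Zannier~\cite{FOZ} was followed by two proofs of the Andrews--Petsche conjecture on abelian backward orbits, due to Ferraguti and Pagano~\cite{FP} and to Ji, Song and Xie~\cite{JSX}. In particular, a function that is not a power, Chebyshev or CM Latt\`es map has only finitely many abelian points of small canonical height~\cite[Theorem~1.2]{FP}.

Here we treat semigroups of arbitrary rational functions, over a class of fields that includes the maximal abelian extension and every $\K_\Gamma$.

Several of our tools come from earlier work. Playing equidistribution against the congruences of Amoroso and Zannier~\cite{AZ} is the strategy of~\cite{FP,Loo}. The passage to a quotient by a finite equivalence relation, on which Frobenius becomes an endomorphism, is due to Ji, Song and Xie; Case~II of Proposition~\ref{prop:key} is essentially their argument for~\cite[Theorem~1.10]{JSX} in dimension one. Almost central inertia elements were used for the Weil height by Habegger~\cite{Hab} and, together with Sen's theorem, by Conti and Terracini~\cite{CT}. Over our fields no central Frobenius element need exist. The main new step, Case~I of Proposition~\ref{prop:key}, uses wild inertia alone. We let deep ramification groups act on function fields and show that the degree of each field over its invariants is comparable to the order of the group, uniformly in the field.

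\subsection{Notation, conventions and definitions}

We write:
\begin{itemize}
\item[$\diamond$] $\U$ for the group of roots of unity, so that $\K^c=\K(\U)$;
\item[$\diamond$] $\Kab$ for the maximal abelian extension of $\K$;
\item[$\diamond$] $\Krad$ for the field generated by all roots, of all orders, of all elements of $\K$;
\item[$\diamond$] $G_\K$ for $\Gal(\ovQ/\K)$, with its Haar probability measure;
\item[$\diamond$] $h$ for the absolute logarithmic Weil height;
\item[$\diamond$] $T_d$ for the Chebyshev polynomial with $T_d(X+X^{-1})=X^d+X^{-d}$.
\end{itemize}

\begin{definition}
A rational function of degree $d\ge2$ is \emph{exceptional} if it is conjugate over $\ovQ$ to $X^{\pm d}$, to $\pm T_d$ or to a Latt\`es map. The set $\cF$ is \emph{exceptional} if $\gen\cF$ contains an exceptional function.
\end{definition}

By Lemma~\ref{lem:word} below, it is enough to test compositions of length at most $s^6$.

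\begin{remark}\label{rem:special}
A set of polynomials that is non-special in the sense of~\cite{OY} is non-exceptional. Indeed, if an iterate of $f_i$ is exceptional, then so is $f_i$. Any other exceptional word contains a block $f_i\circ f_j$ with $i\ne j$. As a compositional factor of a monomial or a Chebyshev polynomial, this block is again one up to linear polynomials, so $\cF$ is special by~\cite[Remark~1.2]{OY}.

The converse fails. Any set containing two quadratic polynomials is special: a linear polynomial sends the critical point of one to $0$ and the critical value of the other to $0$ or $-2$. But $\{X^2+1,X^2+2\}$ is non-exceptional, because the critical point $0$ has infinite orbit under each composition.
\end{remark}

\begin{definition}
Let $\ell$ be a prime. A Galois extension of $\K$ is \emph{$\ell$-inertial} if it is ramified at finitely many places, its group is an $\ell$-adic Lie group, and the Lie algebra of this group is spanned by the Lie algebras of all the inertia subgroups above $\ell$. An extension $\M/\K$ is \emph{admissible} if it is a compositum of finitely many such extensions, for any primes $\ell$. We allow $\M=\K$.
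\end{definition}

These properties persist when $\K$ is replaced by a finite extension. By Lemma~\ref{lem:examples}, the condition on inertia holds for every solvable $\ell$-adic Lie extension, such as $\K(\Gamma^{1/\ell^\infty})$ with $\Gamma$ finitely generated, and for $\K(E[\ell^\infty])$ with $E/\K$ an elliptic curve.

\subsection{Main results}

\begin{theorem}\label{thm:orb}
Let $\cF\subset\K(X)$ be non-exceptional, let $\M/\K$ be admissible and let $\K\subseteq\LL\subseteq\Kab\,\Krad\,\M$.
\begin{itemize}
\item[(i)] For any $\gamma\in\P^1(\ovQ)$ and $D\ge1$, there are only finitely many $\alpha\in\P^1(\ovQ)$ such that $[\LL(\alpha):\LL]\le D$ and $g(\alpha)=\gamma$ for some $g\in\gen\cF$.
\item[(ii)] For any $A\ge1$, the set $\cS_A(\cF;\LL)$ is finite if and only if $f_i(\LL)\cap\cH_A$ is finite for $i=1,\ldots,s$.
\end{itemize}
\end{theorem}

By Remark~\ref{rem:special}, this contains~\cite[Theorem~1.4]{OY}.

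\begin{remark}
The hypothesis on $\cF$ in (i) cannot be weakened. After a finite extension of $\K$, every exceptional function has an infinite backward orbit defined over $\K^c$, or over $\K(E[N^\infty])$ for some elliptic curve $E$ and integer $N$.
\end{remark}

We deduce Theorem~\ref{thm:orb} from a lower bound for heights.

\begin{theorem}\label{thm:height}
Let $\cF\subset\K(X)$ be non-exceptional and let $\M/\K$ be admissible. There are $\varepsilon>0$ and a finite set $\cZ$ such that
$$
h(g(\alpha))\ge\varepsilon\deg g-1
\qquad\text{for all } g\in\gen\cF,\ \alpha\in\P^1(\Kab\M)\setminus\cZ.
$$
\end{theorem}

Thus, for long words, no condition on the images of the $f_i$ is needed. We also obtain an extension of~\cite[Theorem~1.7]{OY} on preperiodic points.

\begin{corollary}\label{cor:long}
In the setting of Theorem~\ref{thm:height}, a point $\alpha\in\P^1(\Kab\M)$ belongs to the finite set $\cZ$ in each of the following cases:
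\begin{itemize}
\item[(i)] $g(\alpha)\in\cH_A$ for some $A\ge1$ and $g\in\gen\cF$ with $\varepsilon\deg g>1+\log A$;
\item[(ii)] $g(u(\alpha))=u(\alpha)$ for some $g\in\gen\cF$ and $u\in\gen\cF\cup\{X\}$.
\end{itemize}
\end{corollary}

The order $\log A$ in (i) is optimal. If $\cF\subset\Z[X]$, then $g(\zeta)$ is an algebraic integer of house at most $C^{\deg g}$ for every $\zeta\in\U$, with $C$ depending only on $\cF$.

Over $\K^c$ we can drop the hypothesis on $\cF$ altogether.

\begin{theorem}\label{thm:exact}
Let $\cF\subset\K(X)$ be any finite set of functions of degree at least $2$, and let $A\ge1$. Then $\cS_A(\cF;\K^c)$ is infinite if and only if at least one of the following holds:
\begin{itemize}
\item[(i)] $f_i(\K^c)\cap\cH_A$ is infinite for some $i$;
\item[(ii)] some $g\in\gen\cF$ is conjugate over $\K^c$ to $X^{\pm d}$ or $\pm T_d$, and $\cS_A(\cF;\K^c)$ contains a preperiodic point of $g$ whose backward orbit under $g$ is infinite.
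\end{itemize}
\end{theorem}

\section{Preliminaries}

\subsection{Flat towers of curves}

By a \emph{function field} we mean the function field of a smooth projective curve over $\ovQ$. An \emph{angle function} on a curve $C$ is a map $\theta:C(\ovQ)\to\R_{\ge0}$, equal to $1$ outside a finite set, such that
$$
\sum_P(1-\theta(P))=2-2\operatorname{genus}(C).
$$
For a nonconstant morphism $\pi:C'\to C$ with ramification indices $e_\pi$, put $\pi^*\theta(P)=e_\pi(P)\theta(\pi(P))$. By the Riemann--Hurwitz formula this is an angle function. For the same reason, an angle function invariant under a finite group is the pullback of one on the quotient.

We call an angle function on $\P^1$ \emph{standard} if its values other than $1$ form one of the lists
$$
(0,0),\quad (0,\tfrac12,\tfrac12),\quad (\tfrac13,\tfrac13,\tfrac13),\quad
(\tfrac14,\tfrac14,\tfrac12),\quad (\tfrac16,\tfrac13,\tfrac12),\quad
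(\tfrac12,\tfrac12,\tfrac12,\tfrac12).
$$
These describe the parabolic orbifolds. A rational function $g$ of degree $d\ge2$ is exceptional if and only if $g^*\theta=\theta$ for a standard $\theta$. More precisely, in a coordinate depending only on $\theta$, such a $g$ is $bX^{\pm d}$ for the first list and $\pm T_d$ for the second. For the other lists, $g$ is induced by an isogeny followed by a torsion translation on an elliptic curve, which covers $\P^1$ with degree at most $6$ and depends only on $\theta$. See~\cite[Section~9]{DH} and~\cite{Mil}.

A \emph{tower} is a chain $F_0\supseteq F_1\supseteq\cdots$ of function fields of genus zero with $[F_0:F_j]\to\infty$. A \emph{flat structure} on it is a sequence of angle functions $\theta_j$ on the corresponding curves, each the pullback of the next. The tower is \emph{flat} if it has one.

\begin{lemma}\label{lem:unique}
A tower has at most one flat structure $(\theta_j)$, and $\theta_j$ is standard for all large $j$.
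\end{lemma}

\begin{proof}
Let $\pi_j$, of degree $\Delta_j$, correspond to $F_j\subseteq F_0$. For each point $Q$, the sum of $\theta_0$ over $\pi_j^{-1}(Q)$ is $\Delta_j\theta_j(Q)$. Hence
\begin{equation}\label{eq:angle}
\left|\theta_j(Q)-\frac{\#\pi_j^{-1}(Q)}{\Delta_j}\right|\le\frac1{\Delta_j}\sum_P|1-\theta_0(P)|.
\end{equation}
If $\theta_0=1$ at some point above $Q$, then $\theta_j(Q)$ is the reciprocal of an integer. Otherwise $\theta_j(Q)=O(1/\Delta_j)$. So for large $j$, every value of $\theta_j$ other than $1$ is at most $1/2$, and is the reciprocal of an integer or is smaller than $1/6$.

As $\sum(1-\theta_j)=2$, there are two, three or four such values. Two values must be $0,0$, and four values must all be $1/2$. Three values have sum $1$. If one of them is below $1/6$, the others exceed $1/3$, and the list is $(0,\frac12,\frac12)$. Otherwise all three are reciprocals of integers. Thus $\theta_j$ is standard.

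Distinct values of standard functions differ by at least $1/12$. By~\eqref{eq:angle}, two flat structures therefore agree for large $j$, and hence for all $j$.
\end{proof}

For an infinite word $\omega=(i_1,i_2,\ldots)$ in $\{1,\ldots,s\}$ we always write
$$
g_0=X,\qquad g_m=f_{i_m}\circ\cdots\circ f_{i_1}.
$$
We call $\omega$ \emph{flat} if the tower $(\ovQ(g_m(X)))_{m\ge0}$ is flat.

\begin{lemma}\label{lem:word}
If $\omega$ is flat, then only finitely many functions occur among its angle functions $\theta_m$, and some composition of at most $s^6$ elements of $\cF$ is exceptional.
\end{lemma}

\begin{proof}
For large $m$ both $\theta_{m-6}$ and $\theta_m$ are standard. Apply~\eqref{eq:angle} to $f_{i_m}\circ\cdots\circ f_{i_{m-5}}$. The right-hand side is at most $2/64<1/24$, so these six letters determine $\theta_m$. Hence $\theta_m=\theta_{m'}$ for some large $m<m'\le m+s^6$, and $f_{i_{m'}}\circ\cdots\circ f_{i_{m+1}}$ preserves $\theta_m$.
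\end{proof}

The next criterion is in the spirit of Pakovich's work~\cite{Pak} on semiconjugacies.

\begin{lemma}\label{lem:criterion}
Let $(F_j)$ be a tower with $[F_j:F_{j+1}]\le B$ for all $j$. Suppose that $H_0\supseteq H_1\supseteq\cdots$ are fields such that $H_j\supseteq F_j$, the degrees $[H_j:F_j]$ are bounded, and $[H_jF_0:F_0]>\max\{60,2B\}$ for all $j$. Then the tower is flat.
\end{lemma}

\begin{proof}
For fixed $i$, the fields $H_jF_i$ with $j\ge i$ decrease, and so stabilise at a field $H_i'$. We have $H'_i=H'_{i+1}F_i$. The degrees $[H'_i:F_i]$ are therefore nondecreasing. They are bounded and exceed $\max\{60,2B\}$. Once they are constant, the minimal polynomial of a generator of $H'_{i+1}/F_{i+1}$ remains irreducible over $F_i$, so the Galois closures $N_i$ of $H'_i/F_i$ satisfy $N_i=N_{i+1}F_i$. The degrees $[N_i:F_i]$ are in turn eventually constant.

Hence, for large $i$, restriction identifies all the groups $\Gal(N_i/F_i)$ with one group $G$, and $[N_i:N_{i+1}]=[F_i:F_{i+1}]$. Let $Z_i$ be the curve of $N_i$. By the Riemann--Hurwitz formula its genus is eventually constant and equal to $0$ or $1$.

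In genus $1$ the maps $Z_i\to Z_{i+1}$ are unramified, and we give each $Z_i$ the constant angle function $1$. In genus $0$, the group $G$ is cyclic or dihedral because $\#G>60$. It thus has a normal cyclic subgroup $G'$ of order greater than $B$. Place the two fixed points of $G'$ on each $Z_i$ at $0$ and $\infty$. The zeros and poles of the equivariant map $Z_i\to Z_{i+1}$ outside $\{0,\infty\}$ come in orbits of size $\#G'>B$, so there are none, and the map is a monomial. We give $Z_i$ the angle function that vanishes at $0,\infty$ and is $1$ elsewhere.

In both cases the angle functions are $G$-invariant and compatible. They descend to $F_i$ for large $i$, and we pull them back to the remaining $F_i$.
\end{proof}

\subsection{Higher ramification groups}

\begin{lemma}\label{lem:examples}
The following extensions are $\ell$-inertial: a finitely ramified $\ell$-adic Lie extension with solvable Lie algebra; $\K(E[\ell^\infty])$ for an elliptic curve $E/\K$; and the compositum of two $\ell$-inertial extensions.
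\end{lemma}

\begin{proof}
Let $\fg$ be the Lie algebra and $\fn$ the ideal spanned by the inertia algebras above $\ell$. Then $\fg/\fn$ is perfect. Otherwise, a nonzero homomorphism $\fg/\fn\to\Q_\ell$ would give a $\Z_\ell$-extension of a number field that is unramified above $\ell$, hence everywhere, contrary to class field theory. This settles the first case.

In the second case $\fg\subseteq\mathfrak{gl}_2$, so $\fg\ne\fn$ would force $\fn$ to consist of scalars. This is impossible, as the two Hodge--Tate weights of $E$ differ. In the third case, the kernels of the two projections of $\fg$ commute, and each maps onto $\fg/\fn$. So $\fg/\fn$ is abelian, and thus zero.
\end{proof}

Let $v$ be an absolute value on $\ovQ$ with $|\ell|=1/\ell$, and let $\C_v$ be the completion. We denote by $I^t=I_v^t\subset G_\Q$ the ramification groups of $v$, in the upper numbering over $\Q_\ell$. For $t>0$ they are pro-$\ell$ groups, and each number field is fixed by $I^t$ for large $t$. The following estimate is classical in substance.

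\begin{lemma}\label{lem:move}
Let $\beta\in\ovQ$, $0\le t'<t$ and $\tau\in I^t$. If $\#(I^{t'}\beta)\le a$, then
$$
|\tau\beta-\beta|\le\ell^{-(t-t')/a}|\beta|.
$$
\end{lemma}

\begin{proof}
Work over the completed maximal unramified extension of $\Q_\ell$. Take a finite Galois extension containing $\beta$, with group $G$ and uniformiser $\pi$. Let $H$ be the stabiliser of $\beta$ and let $\varpi$ be a uniformiser of its fixed field. Put $i(\eta)=\ord_\pi(\eta\pi-\pi)$, and choose $u$ with $G_u=G^t$ by means of the Herbrand function~\cite[Chapter~IV]{SerLF}.

Write $\varpi=P(\pi)$, where $P$ has integral coefficients in the base field. Then $\prod_{\eta\in H}(X-\eta\pi)$ divides $P(X)-\varpi$. Applying $\tau$ and putting $X=\pi$ gives $\ord_\pi(\tau\varpi-\varpi)\ge\sum_{\eta\in H}i(\tau\eta)$. Since $\ord_\pi\varpi=\#H$ and $i(\tau\eta)\ge\min\{u+1,i(\eta)\}$, we get
$$
\ord_\pi\left(\frac{\tau\varpi}{\varpi}-1\right)\ge\int_0^u\#(H\cap G_r)\,dr
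=\#G\int_0^t\frac{dr}{\#(G^r\beta)}\ge\frac{t-t'}a\ord_\pi\ell.
$$
Finally, a nonzero $\beta$ is a power of $\varpi$ times a unit, and this unit is a polynomial in $\varpi$ with integral coefficients in the base field.
\end{proof}

By Lemma~\ref{lem:examples}, an admissible $\M$ is a compositum of $\ell$-inertial fields $\M_\ell$, one for each prime, with $\M_\ell=\K$ for all but finitely many $\ell$.

\begin{lemma}\label{lem:sen}
Let $\bar I^t$ be the image of $I^t$ in $\Gal(\Kab\M/\K)$, and let $N^t=N_v^t$ be the closed normal subgroup that it generates. For all sufficiently large integers $t$:
\begin{itemize}
\item[(i)] $[\bar I^t:\bar I^{t+1}]\le b$, with $b$ independent of $t$;
\item[(ii)] $N^t$ fixes $\M_p$ for $p\ne\ell$ and has open image in $\Gal(\M_\ell/\K)$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(iii)] there are number fields $\K\subseteq\K_1\subseteq\K_2\subseteq\cdots$ such that, for each $j$ and all $t$ large in terms of $j$, the image of $G_{\K_j}$ commutes with $\bar I^{t-j}$ modulo $N^t$.
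\end{itemize}
\end{lemma}

\begin{proof}
For $p\ne\ell$ the group $\Gal(\M_p/\K)$ has an open pro-$p$ subgroup, so $I^t$ fixes $\M_p$ for large $t$. Thus $N^t$ embeds in the $\ell$-adic Lie group $\cG=\Gal(\M_\ell/\K)\times J$. Here $J$ is the inertia group of $v$ in $\Gal(\Kab/\K)$, a quotient of the group of local units.

Let $\Lambda_0$ be a lattice in the Lie algebra of the image of inertia in $\cG$. Sen's theorem~\cite{Sen} states that the ramification filtration of a totally ramified $\ell$-adic Lie extension agrees with the Lie filtration up to a bounded shift. In our numbering, there is an integer $c$ such that
\begin{equation}\label{eq:sen}
\exp(\ell^{t+c}\Lambda_0)\subseteq\bar I^t\subseteq\exp(\ell^{t-c}\Lambda_0)
\end{equation}
for large $t$. This gives (i). It also gives (ii), since $\M_\ell$ is $\ell$-inertial.

Let $\Lambda$ be the $\Z_\ell$-span of the $\cG$-conjugates of $\Lambda_0$. It is a lattice in an ideal of the Lie algebra of $\cG$. For large $t$, the set $U_t=\exp(\ell^t\Lambda)$ is a uniform group with Frattini subgroup $U_{t+1}$, and the cosets of $U_{t'}$ in $U_t$ correspond to additive cosets~\cite[Chapters~4 and~9]{DDMS}. So the conjugates of $\exp(\ell^t\Lambda_0)$ generate $U_t$ topologically. Now~\eqref{eq:sen} yields $U_{t+c}\subseteq N^t$ and $\bar I^{t-j}\subseteq U_{t-j-c}$. For (iii) it suffices to choose $\K_j$ so that $G_{\K_j}$ acts trivially on $\Lambda/\ell^{j+2c}\Lambda$.
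\end{proof}

\subsection{Embeddings close to the identity}

The next lemma is a form of the $\ell$-adic Rolle theorem. It is essential that the bound is linear in $a$ and independent of $F$.

\begin{lemma}\label{lem:rolle}
Let $F$ be a function field, and equip its algebraic closure $E$ with an absolute value extending $v$. Let $f\in F\setminus\ovQ$, $a\ge1$ and $\rho=\ell^{-1/a}$. Then at most $2a$ embeddings $\iota:F\to E$ over $\ovQ(f)$ satisfy $|\iota u-u|\le\rho|u|$ for all $u\in F$.
\end{lemma}

\begin{proof}
These embeddings are isometries, so they extend to the completion $\widehat F$ and satisfy the same inequality there. If $\widehat F=\C_v$, there is only one. Otherwise, by the uniformisation theorem~\cite[Theorem~6.3.1(i)]{Tem}, $\widehat F$ is a finite unramified extension of the closure $\widehat F_0$ of $\C_v(z)$ for some $z\in\widehat F$. Put $r=\inf_{c\in\C_v}|z-c|>0$, and let $\cR$ be the ring of series $\sum c_iT^i\in\widehat F[[T]]$ with $|c_i|r^i\le1$ for all $i$.

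Consider the Taylor expansion $\Theta(u)=u(z+T)=\sum_iD_i(u)T^i$ on $\C_v(z)$. For $u=z-c$ the series $\Theta(u)/u$ is a unit of $\cR$, so the same holds for every $u\ne0$. Thus
\begin{equation}\label{eq:taylor}
|D_i(u)|r^i\le|u|,
\end{equation}
and $\Theta$ extends to $\widehat F_0$ by continuity. The valuation ring of $\widehat F$ is generated over that of $\widehat F_0$ by an element $y$ whose minimal polynomial $P$ has $|P'(y)|=1$. Newton's iteration gives a root of $\Theta(P)$ in $\cR$ with constant term $y$. This extends $\Theta$ to a homomorphism on $\widehat F$ that maps the valuation ring into $\cR$. Since the value groups agree, \eqref{eq:taylor} holds on $\widehat F$. By uniqueness of the extension, $D_i=D_1^i/i!$.

Put $c_n=|D_n(f)|r^n$ for $n\ge1$. We have $c_1\ne0$, as otherwise the continuous derivation $D_1$ would vanish on $F$, whereas $D_1(z)=1$. Applying~\eqref{eq:taylor} to $D_i(f)$ gives
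\begin{equation}\label{eq:binom}
\left|\tbinom ni\right|c_n\le c_i\qquad(1\le i<n).
\end{equation}

For an embedding $\iota$ as in the statement, $T_\iota=\iota z-z$ satisfies $|T_\iota|\le\rho r$. The homomorphisms $\iota$ and $u\mapsto\Theta(u)(T_\iota)$ agree on $\widehat F_0$. Both send $y$ to the unique root of $\iota(P)$ congruent to $y$, so they are equal. Distinct embeddings therefore give distinct zeros of $\Theta(f)-f$ in the disc $|T|\le\rho r$.

The number of these zeros is at most the largest index $n$ that maximises $c_n\rho^n$. Suppose $n>1$. By~\eqref{eq:binom} we have $|\binom ni|\le\rho^{n-i}<1$ for $1\le i<n$, so $n$ is a power of $\ell$. Taking $i=n/\ell$ gives $1/\ell\le\rho^{n(1-1/\ell)}$, whence $n\le2a$.
\end{proof}

\subsection{Points of small height}

By the usual telescoping argument there is $C_0=C_0(\cF)$ with
\begin{equation}\label{eq:height}
\left|\frac{h(g(\alpha))}{\deg g}-h(\alpha)\right|\le C_0
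\qquad(g\in\gen\cF,\ \alpha\in\P^1(\ovQ)).
\end{equation}
Fix a word $\omega$. Following Kawaguchi~\cite{Kaw}, put $\hat h_\omega=\lim_m h\circ g_m/\deg g_m$. This function is nonnegative and $G_\K$-invariant, and $|\hat h_\omega-h|\le C_0$. If $\omega'$ is obtained by deleting the first $m$ letters, then $\hat h_{\omega'}\circ g_m=(\deg g_m)\hat h_\omega$.

The height $\hat h_\omega$ comes from a semipositive adelic metric on $\cO(1)$, the uniform limit of the normalised pullbacks of the standard metric by the $g_m$. Let $\mu$ be the associated measure on the Berkovich line over $\C_v$. It gives no mass to $\P^1(\ovQ)$. It is the Dirac mass at the Gauss point when all $f_i$ have good reduction at $v$.

We use the following result of Yuan~\cite[Theorem~3.1]{Yuan}; for the last assertion see~\cite[Lemme~6.1]{CLT}.

\begin{lemma}\label{lem:yuan}
Let $V$ be a geometrically integral projective variety over a number field. Let $\overline L$ and $\overline L'$ be ample line bundles with semipositive adelic metrics, with $h_{\overline L}\ge0$. Let $(P_n)$ be a generic sequence with $h_{\overline L}(P_n)\to0$. Then, at each place, the Galois orbits of $P_n$ converge weakly to the normalised Chambert-Loir measure of $\overline L$. Moreover, $h_{\overline L'}(P_n)$ tends to a limit that does not depend on the sequence.
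\end{lemma}

To avoid repeated extraction of subsequences, fix a nonprincipal ultrafilter on $\N$. Until the end of Section~\ref{sec:key}, limits in $n$ and the words ``almost all $n$'' refer to it. Let $\Omega$ be the corresponding ultrapower of $\ovQ$. It is an algebraically closed field containing $\ovQ$.

We call $x=(x_n)\in\Omega$ \emph{small} (for $\omega$) if $x\notin\ovQ$ and $\lim\hat h_\omega(x_n)=0$. Then $g_m(x)$ is small for the shifted word, and $\lim h(g_m(x_n))\le C_0$. For $x,y\in\Omega$, let $\lambda(x,y)$ be the weak limit of the uniform measures on the $G_\K$-orbits of $(x_n,y_n)$, on the Berkovich space of $\P^1\times\P^1$ over $\C_v$.

\begin{lemma}\label{lem:law}
Let $x$ be small.
\begin{itemize}
\item[(i)] There are infinitely many small $y$ that are transcendental over $\ovQ(x)$, and $\lambda(x,y)$ is the same for all of them.
\item[(ii)] Let $y$ be small and algebraic over $\ovQ(x)$. If $\iota:\K(x,y)\to\Omega$ is a $\K$-embedding and $\iota x$ is small, then $\iota y$ is small and $\lambda(\iota x,\iota y)=\lambda(x,y)$.
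\item[(iii)] There is an absolute value $\xi$ on $\ovQ(x)$, extending $v$, with the following property. Let $u\in\Omega$ be algebraic over $\ovQ(x)$. Suppose that, for some number field $\K'$ and almost all $n$, we have $|\sigma u_n|\le\rho$ for every $\sigma\in G_{\K'}$. Then $|u|_w\le\rho$ for every extension $w$ of $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:yuan} applies to ultralimits, because $\ovQ$ is countable and so finitely many such limits can be realised along one generic subsequence.

(i) Enumerate the nonzero polynomials $P_i\in\ovQ[X,Y]$. For each $n$ there are infinitely many choices of $y_n$ with $\hat h_\omega(y_n)<1/n$ and with $P_i(x_n,y_n)\ne0$ for those $i\le n$ for which $P_i(x_n,Y)\ne0$. This proves existence. The second claim is Lemma~\ref{lem:yuan} on $\P^1\times\P^1$.

(ii) Applying one element of $G_\K$ to all terms preserves both smallness and $\lambda$. We may thus assume that the two pairs satisfy the same equations over $\ovQ$. They then give two generic sequences on the curve $C$ of $\ovQ(x,y)$. Apply Lemma~\ref{lem:yuan} over a field of definition of $C$, at every place above $v|_\K$, with $\overline L$ and $\overline L'$ pulled back by $x$ and $y$.

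(iii) Take for $\xi$ a point of the support of $\mu$ outside $\P^1(\ovQ)$. Enlarge $\K'$ so that the curve of $\ovQ(x,u)$ and the functions $x,u$ are defined over it. The limit measure on this curve is $x^*\mu/\deg x$. Its support is the whole preimage of the support of $\mu$, and so contains $w$. By hypothesis the support lies in the closed set $\{|u|\le\rho\}$.
\end{proof}

Fix $0<\rho<1$. We say that a condition on $\sigma$ and $n$ holds \emph{asymptotically} if the measure of the set of $\sigma\in G_\K$ that satisfy it tends to $1$. For small $x,y$ we write $x\sim y$ if, for every $c\in\ovQ$ and $\rho'>\rho$, we have asymptotically
$$
|\sigma x_n-\sigma y_n|\le\rho'|\sigma x_n-c|.
$$
By the ultrametric inequality this is an equivalence relation. It depends on $\K$, $v$ and $\rho$. Since $\mu$ gives no mass to $c$ or to $\infty$, we have $x\sim y$ exactly when $\lambda(x,y)$ is concentrated on $\{|X-Y|\le\rho|X-c|\}$ for every $c$.

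\begin{lemma}\label{lem:quotient}
There is a nonconstant $B\in\K(X)$ such that the class of every small $x$ is $\{y\in\Omega\mid B(y)=B(x)\}$.
\end{lemma}

\begin{proof}
We first bound the size of a class, using a basis adapted to the dynamics as in Baker~\cite{Bak}. Write $g_m=P/Q$ with coprime $P,Q\in\K[X]$, and put $\Delta=\deg g_m$ and $N=\Delta^2$. Let $e_1,\ldots,e_N$ be the polynomials
$$
X^iP^jQ^{\Delta-1-j}\qquad(0\le i,j<\Delta).
$$
They form a basis of the polynomials of degree less than $N$, because $X$ has degree $\Delta$ over $\ovQ(g_m)$. At every place,
$$
|e_i(z)|\le H(z):=\bigl(\max\{1,|z|\}\max\{|P(z)|,|Q(z)|\}\bigr)^{\Delta-1}.
$$

Suppose that $y^1,\ldots,y^N$ are distinct members of one class. Then $\delta_n=\det(e_i(y^j_n))\ne0$ for almost all $n$. Fix $\rho<\rho'<1$. Let $z=\sigma y_n^1$, and let $r$ be the distance from $z$ to the set of roots of $XPQ$. Asymptotically, all $\sigma y^j_n$ lie within $\rho'r$ of $z$, and then $H(\sigma y_n^j)=H(z)$. The coefficient of $T^k$ in $e_i(z+T)$ has absolute value at most $H(z)r^{-k}$. Since $\sigma\delta_n$ is the determinant of these coefficients times a Vandermonde determinant, we have asymptotically
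$$
|\sigma\delta_n|\le(\rho')^{N(N-1)/2}\prod_jH(\sigma y_n^j).
$$
At all other places and embeddings we expand the determinant trivially. The product formula then gives, in the limit,
$$
0\le\log N!+2C_0N\Delta+\frac{N(N-1)}{2[\K:\Q]}\log\rho'.
$$
This is false for large $m$, so all classes are finite.

By Lemma~\ref{lem:law}(i), the members of the class of $x$ are therefore algebraic over $\K(x)$. By Lemma~\ref{lem:law}(ii), the class is stable under conjugation over $\K(x)$, and
$$
\prod_{y\sim x}(T-y)=R(x,T)
$$
with one $R\in\K(X)[T]$ for all small $x$. As $R(X,X)=0$, the coefficients of $R$ are not all constant. By L\"uroth's theorem they generate a field $\K(B)$. If $y\sim x$, then $R(y,T)=R(x,T)$, so $B(y)=B(x)$. Conversely, if $B(y)=B(x)$, then $R(x,y)=R(y,y)=0$, so $y\sim x$.
\end{proof}

\section{Proofs of main results}

\subsection{Small points and flat words}\label{sec:key}

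\begin{prop}\label{prop:key}
Let $\M/\K$ be admissible. If there are distinct $x_n\in\Kab\M$ with $\hat h_\omega(x_n)\to0$, then $\omega$ is flat.
\end{prop}

\begin{proof}
Let $x=(x_n)$. It suffices to construct, for each $m\ge0$, a flat tower $(F_{m,j})_{j\ge0}$ such that
\begin{equation}\label{eq:array}
F_{m,0}=\ovQ(g_m(x)),\qquad F_{m+1,j}\subseteq F_{m,j}.
\end{equation}
Indeed, by the uniqueness in Lemma~\ref{lem:unique}, the flat structure of tower $m+1$ then pulls back to that of tower $m$. The terms with $j=0$ show that $\omega$ is flat.

For a non-archimedean $v$, let $t_n(v)$ be the least integer $t\ge0$ such that $I_v^t$ fixes $\K$ and all $\K$-conjugates of $x_n$.

\medskip
\emph{Case I: $\lim t_n(v)=\infty$ for some $v$.}
Let $v$ lie above $\ell$ and write $t_n=t_n(v)$. Replacing $x_n$ by a $\K$-conjugate, we may assume that $I^{t_n-1}$ moves $x_n$. The element $x$ is still small.

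Let $\cA_j$ be the ultraproduct of the groups $I^{t_n-j}$, and put $\cA=\bigcup_{j\ge0}\cA_j$. This group acts on $\Omega$, fixes $\ovQ$ and preserves smallness. For any subfield $F$, stable or not, $F^{\cA_j}$ denotes the field of elements of $F$ fixed by $\cA_j$. We take $F_{m,j}=\ovQ(g_m(x))^{\cA_j}$, so that~\eqref{eq:array} holds.

Fix $m$, and let smallness refer to the shifted word. Put
$$
y=g_m(x),\qquad F_j=F_{m,j},\qquad a_j=\#(\cA_jy),\qquad M=\ovQ(\cA y).
$$
Lemma~\ref{lem:sen}(i) gives $a_0=1$ and $a_{j+1}\le ba_j$. By Lemma~\ref{lem:sen}(iii), for almost all $n$ the actions of $G_{\K_j}$ and $I^{t_n-j}$ on the Galois closure of $\K(x_n)/\K$ commute. Also $I^{t_n-j}\subseteq G_{\K_j}$ for almost all $n$. So $\cA$ acts on $M$ through an abelian group, and the image of $\cA_j$ has order $a_j$, a power of $\ell$. Put $\rho_j=\ell^{-1/a_{j+1}}$.

\smallskip
\emph{Step 1: $M$ is algebraic over $F_0$, and $F_j\ne\ovQ$.}
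Let $\tau\in\cA_j$ and $c\in\ovQ$. For almost all $n$ and all $\sigma\in G_{\K_{j+1}}$, the orbit of $\sigma y_n-c$ under $I^{t_n-j-1}$ has $a_{j+1}$ elements. Lemma~\ref{lem:move} gives
$$
|\sigma\tau_ny_n-\sigma y_n|=|\tau_n(\sigma y_n-c)-(\sigma y_n-c)|\le\rho_j|\sigma y_n-c|.
$$
Thus $\tau y\sim y$ for the relation defined by $\K_{j+1}$, $v$ and $\rho_j$. By Lemma~\ref{lem:quotient}, $\cA_j$ fixes a nonconstant function $B(y)$. This proves both claims. In particular, $\cA$ preserves the algebraic closure $E$ of $F_0$ in $\Omega$.

\smallskip
\emph{Step 2: an inequality on $M$.}
Let $\xi$ be the absolute value on $F_0$ given by Lemma~\ref{lem:law}(iii). We claim that, for \emph{every} extension $w$ of $\xi$ to $E$,
\begin{equation}\label{eq:star}
|\tau u-u|_w\le\ell^{-i/a_{j+i}}|u|_w\qquad(u\in M,\ \tau\in\cA_j,\ i\ge1).
\end{equation}
Write $u\ne0$ as a rational function of finitely many elements of $\cA y$, with coefficients in a number field $\K'\supseteq\K_{j+i}$. For almost all $n$, each $\sigma\in G_{\K'}$ commutes with $I^{t_n-j-i}$ on $u_n$. Hence the orbit of $\sigma u_n$ under this group has at most $a_{j+i}$ elements. Lemma~\ref{lem:move} gives $|\sigma(\tau_nu_n/u_n-1)|\le\ell^{-i/a_{j+i}}$, and~\eqref{eq:star} follows from Lemma~\ref{lem:law}(iii).

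We deduce that $a_j\to\infty$. For $m=0$, if the $a_j$ were bounded, then letting $i\to\infty$ in~\eqref{eq:star} would show that $\cA_1$ fixes $x$, which is false. For general $m$ we have $a_j\ge\#(\cA_jx)/\deg g_m$.

\smallskip
\emph{Step 3: every function field $F$ with $F_0\subseteq F\subseteq M$ satisfies}
\begin{equation}\label{eq:index}
[F:F^{\cA_j}]\le2ba_j.
\end{equation}
The degree is finite by Step~1. The subgroup of $G=\Gal(E/F^{\cA_j})$ generated by $\Gal(E/F)$ and $\cA_j$ is open and has fixed field $F^{\cA_j}$, so it equals $G$.

Consider the set of $\eta\in G$ such that $|\eta u-u|_w\le\rho_j|u|_w$ for all $u\in F$ and all $w$ above $\xi$. It contains $\Gal(E/F)$, and it contains $\cA_j$ by~\eqref{eq:star}. It is also closed under products. Indeed, if $\eta,\eta'$ belong to it, then $w\circ\eta$ agrees with $w$ on $F$, and so lies above $\xi$. Therefore
$$
|\eta\eta'u-\eta u|_w=|\eta'u-u|_{w\circ\eta}\le\rho_j|u|_w,
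$$
and the ultrametric inequality applies. Hence this set is all of $G$. Lemma~\ref{lem:rolle}, with any nonconstant $f\in F_j$, gives $[F:F^{\cA_j}]\le2a_{j+1}\le2ba_j$.

In particular $a_j\le[F_0:F_j]\le2ba_j$. So $(F_j)$ is a tower, and $[F_j:F_{j+1}]\le2b^2$.

\smallskip
\emph{Step 4: the tower is flat.}
We first find finite extensions $F/F_0$ of arbitrarily large degree that satisfy~\eqref{eq:index}. If $M/F_0$ is infinite, Step~3 provides them.

Otherwise $M$ is the function field of a curve $Y$, on which $\cA$ acts through an infinite abelian $\ell$-group. Then $Y$ has genus $0$ or $1$. In genus $0$, finite abelian groups of automorphisms of order greater than $4$ are cyclic, so $\cA$ fixes two points and acts by translations on their complement $\mathbb G_m$. In genus $1$, the group contains infinitely many translations, and an automorphism that commutes with all of these is itself a translation. In either case the action lifts, with the same orders $a_j$, to the covering of $Y$ given by multiplication by any integer prime to $\ell$ in the group law. The function field $F$ of this covering has $[F:F^{\cA_j}]=a_j$.

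Take such an $F$ and put $H_j=F^{\cA_j}$. The element $y$ has at least $a_j$ conjugates over $H_j$, so $[H_jF_0:H_j]\ge a_j$. Using~\eqref{eq:index} for $F_0$ and for $F$, we obtain
$$
[H_j:F_j]=\frac{[F:F_0][F_0:F_j]}{[F:H_j]}\le2b[F:F_0],\qquad
[H_jF_0:F_0]\ge\frac{[F:F_0]}{2b}.
$$
If $[F:F_0]$ is large enough, Lemma~\ref{lem:criterion} shows that $(F_j)$ is flat.

\medskip
\emph{Case II: $\lim t_n(v)<\infty$ for every $v$.}
Choose one $v$ above each place of $\K$ that divides a prime $\ell$ with $\M_\ell\ne\K$. For large $t$, the product $N$ of these finitely many groups $N_v^t$ fixes $x_n$ for almost all $n$. By Lemma~\ref{lem:sen}(ii), the fixed field of $N$ in $\M$ is a number field $\K'$. The group $\Gal(\Kab\M/\K')/N$ is a quotient of the abelian group $\Gal(\Kab\M/\M)$. Replacing $\K$ by $\K'$, we may thus assume that $x_n\in\Kab$.

Let $v$ be of good reduction for $\cF$, and let $q$ be the order of the residue field of $\K$ at $v$. Let $\phi\in\Gal(\Kab/\K)$ be a Frobenius element at $v$, acting termwise on sequences. For $y\in\K(x)$ put
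$$
\K(y)_\phi=\{u\in\K(y)\mid\phi^iu\in\K(y)\text{ for all }i\ge0\}.
$$

\emph{Claim. If $y\in\K(x)$ is small for a word in a finite subset of $\K(X)$ with good reduction at $v$, then $\K(y)_\phi=\K(z)$, where $z\notin\ovQ$ and $\phi z=\Phi(z)$ for some $\Phi\in\K(X)$ of degree $q$.}

By local class field theory, the subfield of $\Kab$ fixed by a given $I_v^t$ is discretely valued at $v$. For a suitable $t$ it contains $x_n$ for almost all $n$. Let $\rho<1$ generate its value group. For $u,u'\in\Omega$, write $u\equiv u'$ if $|\sigma u_n-\sigma u'_n|\le\rho'$ holds asymptotically for each $\rho'>\rho$. Since $\mu$ is the Gauss mass, for a small $u$ the quantity $|\sigma u_n-c|$ tends in measure to $\max\{1,|c|\}$. So $\equiv$ and $\sim$ agree on small elements. By discreteness $|\sigma y_n|=1$ asymptotically. As $\phi$ commutes with $\sigma$, we get $\phi y\equiv y^q$.

Whether $y'\equiv y^q$ holds for a small $y'$ depends only on $\lambda(y,y')$. All such $y'$ lie in the class of $\phi y$, which is finite. By Lemma~\ref{lem:law}(i), $\phi y$ is therefore algebraic over $\K(y)$. Take $B$ from Lemma~\ref{lem:quotient}, and let $\iota$ be an embedding of $\K(y,\phi y)$ over $\K(B(y))$. Then $\iota y\sim y$. By Lemma~\ref{lem:law}(ii), $\iota\phi y$ is small and
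$$
\iota\phi y\equiv(\iota y)^q\equiv y^q\equiv\phi y.
$$
So $\iota$ fixes $B(\phi y)$, whence $\phi(B(y))\in\K(B(y))$. Thus the $\phi$-stable field $\K(y)_\phi$ contains $B(y)$. L\"uroth's theorem now provides $z$ and $\Phi$.

Write $z=Z(y)$. The identity $Z(\phi y)=\Phi(Z(y))$ on the curve of $\ovQ(y,\phi y)$ gives $\deg\Phi=\deg(\phi y)/\deg y$, where $y$ and $\phi y$ are viewed as functions on this curve. By Lemma~\ref{lem:yuan}, the limit measure on it equals both $y^*\mu/\deg y$ and $(\phi y)^*\mu/\deg(\phi y)$. At a point of its support, the mass of $y^*\mu$ is the degree of the reduction of $y$ on the residue curve, and likewise for $\phi y$; see~\cite{CL}. The reduction of $\phi y$ is the $q$th power of that of $y$. Hence $\deg(\phi y)=q\deg y$, and the claim is proved.

Next we show that $\Phi$ preserves an angle function. The heights $h(\phi^iz_n)=h(z_n)$ are bounded independently of $i$, so $z$ is small for the constant word in $\{\Phi\}$. Choose $v'$ of good reduction for $\Phi$ and of different residue characteristic, with corresponding $q'$ and $\phi'$. By the claim, $\K(z)_{\phi'}=\K(z')$ and $\phi'z'=R'(z')$ with $\deg R'=q'$. As $\phi$ and $\phi'$ commute, this field is also stable under $\phi$, say $\phi z'=R(z')$, and $R\circ R'=R'\circ R$. Writing $z'=U(z)$, we have $R\circ U=U\circ\Phi$, so $\deg R=q$.

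By Ritt's theorem~\cite{Ritt}, commuting rational functions of degree at least $2$ with no common iterate are exceptional. Since $q$ and $q'$ are coprime, $R^*\theta=\theta$ for some angle function $\theta$. Then $\Phi$ preserves $U^*\theta$.

Finally, write $\K(g_m(x))_\phi=\K(z^{(m)})$ and put $F_{m,j}=\ovQ(\phi^jz^{(m)})$ for $j\ge1$. Together with $F_{m,0}=\ovQ(g_m(x))$, these fields form flat towers that satisfy~\eqref{eq:array}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:height} and Corollary~\ref{cor:long}}\label{sec:height}

If the theorem fails, there are distinct $x_n\in\Kab\M$ and $u_n\in\gen\cF$ with
$$
h(u_n(x_n))+1<\frac{\deg u_n}n.
$$
In particular $\deg u_n\to\infty$. After passing to a subsequence, there is a word $\omega$ such that, for each $m$ and all large $n$, we have $u_n=u\circ g_m$ with $u\in\gen\cF$. Applying~\eqref{eq:height} to $u$ gives $h(g_m(x_n))\le(\deg g_m)/n+C_0$, so
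$$
\hat h_\omega(x_n)\le\frac1n+\frac{2C_0}{\deg g_m}.
$$
Hence $\hat h_\omega(x_n)\to0$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:word}, $\cF$ is exceptional, a contradiction.

Part (i) of the corollary follows because $h\le\log A$ on $\cH_A$. For (ii), apply the theorem to $g\circ\cdots\circ g\circ u$, whose degree is unbounded and whose value at $\alpha$ is fixed. \qed

\subsection{Proof of Theorem~\ref{thm:orb}}

Part (ii) follows from (i). Necessity is clear, and every point of $\cS_A(\cF;\LL)$ is mapped by some $g\in\gen\cF$ into $\bigcup_if_i(\P^1(\LL))\cap\cH_A$.

Suppose that (i) fails; we may take $\LL=\Kab\Krad\M$. Join each of the infinitely many points $\alpha\ne\gamma$ to its image under the first letter of a shortest word that sends it to $\gamma$. This gives an infinite, locally finite tree. By K\"onig's lemma there are distinct points $\beta_0,\beta_1,\ldots$, of degree at most $D$ over $\LL$, such that each $\beta_n$ is mapped to $\beta_{n-1}$ by an element of $\cF$. Their heights are bounded by~\eqref{eq:height}. The increasing fields $\LL(\beta_n)$ stabilise.

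We discard finitely many terms and enlarge $\K$, and with it $\LL$. We may then assume that all $\beta_n$ lie in $\LL$, that none is a critical value of an $f_i$, and that $\beta_0$ and all these critical values are $\K$-rational. By Theorem~\ref{thm:height}, it suffices for a contradiction to place all $\beta_n$ in $\Kab\M'$ with $\M'$ admissible.

Let $d=\max_i\deg f_i$ and $N=d!$, and put
$$
\LL_0=\Kab\M\bigl((\K^*)^{1/N^\infty}\bigr).
$$
By Kummer theory, finite subextensions of $\LL/\LL_0$ have degree prime to $N$. Since $\beta_n$ has degree at most $d$ over $\K(\beta_{n-1})$, induction shows that $\beta_n\in\LL_0$ for all $n$.

Put $\Z_N=\prod_{\ell\mid N}\Z_\ell$. After adjoining to $\K$ the $W$th roots of unity, for a large power $W$ of $N$, the cyclotomic character $\chi:G_\K\to\Z_N^*$ has image $1+W\Z_N$. An automorphism $\tau\in\Gal(\LL_0/\K)$ with $\chi(\tau)=1$ has a Kummer homomorphism $\kappa_\tau:\K^*\to\Z_N(1)$, and this determines $\tau$ if $\tau$ fixes $\Kab\M$.

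Let $S$ be a finite set of rational primes containing the divisors of $N$, the primes that ramify in $\M/\Q$, and the primes of bad reduction for $\cF$. Let $v$ lie above $p\notin S$, and let $\tau$ be in its inertia group. Then $\tau$ fixes $\M$ and $\chi(\tau)=1$. The commutator $\sigma\tau\sigma^{-1}\tau^{-1}$ fixes $\Kab\M$ and has Kummer homomorphism $(\chi(\sigma)-1)\kappa_\tau$. As $\sigma$ runs over $G_\K$, the conjugates of $\tau$ are therefore uniformly distributed on a coset of the subgroup
$$
V_\tau=W\Z_N\kappa_\tau\subseteq\Gal(\LL_0/\Kab\M).
$$
A subgroup contains either all of a coset or at most half of it. So if $\tau$ moves one conjugate of $\beta_n$, it moves at least half of them.

We now bound $p$ by adapting an argument from~\cite[Section~2]{FOZ}. Suppose that the inertia group of $v$ moves a conjugate of some $\beta_n$. Take $n$ minimal, and take a corresponding $\tau$. For at least half of the $\sigma\in G_\K$, the points $\sigma\beta_n$ and $\tau\sigma\beta_n$ are distinct, have the same reduction, and have the same image $\sigma\beta_{n-1}$ under one $f_i$. The reduction of $f_i$ is separable because $p>d$. So $\sigma\beta_{n-1}$ has the same reduction as a critical value $c$ of $f_i$. Both points are unramified over $\Q_p$, hence their chordal distance is at most $1/p$. Liouville's inequality, summed over the critical values of $f_i$, gives
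$$
\frac{\log p}{2[\K:\Q]}\le\sum_c\bigl(h(\beta_{n-1})+h(c)+\log2\bigr).
$$
The right-hand side is bounded. After enlarging $S$, every inertia element $\tau$ outside $S$ thus fixes all conjugates of all $\beta_n$, and so does $V_\tau$.

Enlarge $S$ again so that the ring $\cO_S$ of $S$-integers of $\K$ is principal. Then the valuations outside $S$ identify $\K^*/\cO_S^*$ with $\bigoplus_v\Z$. As $\tau$ runs over the inertia group of such a $v$, the homomorphism $\kappa_\tau$ runs over $\Z_N(1)\cdot\ord_v$. The closed group generated by all $V_\tau$ therefore consists of all homomorphisms that vanish on $\cO_S^*$ and are divisible by $W$.

Put $\M'=\M\bigl((\cO_S^*)^{1/N^\infty}\bigr)$. Since the $W$th roots of elements of $\K^*$ lie in $\Kab$, the group just described contains $\Gal(\LL_0/\Kab\M')$. Hence $\beta_n\in\Kab\M'$ for all $n$. As $\cO_S^*$ is finitely generated, $\M'$ is admissible by Lemma~\ref{lem:examples}. \qed

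\subsection{Proof of Theorem~\ref{thm:exact}}

Write $\cS=\cS_A(\cF;\K^c)$. Condition (i) is clearly sufficient. Under (ii), all preperiodic points of $g$ lie in $\P^1(\K^c)$, so the given backward orbit lies in $\cS\cup\{\infty\}$.

Now assume that $\cS$ is infinite and that (i) fails. There are then $\gamma\in\cH_A$, distinct $x_n\in\K^c$ and $u_n\in\gen\cF$ with $u_n(x_n)=\gamma$. Necessarily $\deg u_n\to\infty$. As in Section~\ref{sec:height}, a subsequence yields a flat word $\omega$ such that, for each $m$ and all large $n$,
\begin{equation}\label{eq:bounded}
g_m(x_n)\in\cS,\qquad h(g_m(x_n))\le h(\gamma)+C_0.
\end{equation}
By Lemmas~\ref{lem:unique} and~\ref{lem:word}, one standard $\theta$ equals $\theta_m$ for all $m$ in an infinite set $J$. Shifting $\omega$ and replacing the $x_n$ by a subsequence of their images, we may assume that $0\in J$. So $g_m^*\theta=\theta$ for $m\in J$.

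It suffices to find $g\in\gen\cF$, conjugate over $\ovQ$ to $X^{\pm d}$ or $\pm T_d$, with infinitely many preperiodic points in $\cS$. Indeed, the conjugating map then sends three points of $\K^c$ to points of $\K^c$, and so is defined over $\K^c$. Moreover, at most two points have finite backward orbit.

Suppose first that $\theta$ is not of type $(0,0)$. Then all $g_m$ with $0<m\in J$ have the same canonical height $\hat h$, and~\eqref{eq:bounded} gives $\hat h(x_n)\to0$. By~\cite[Corollary~1.3]{FP}, for any rational function of degree at least $2$ over $\K$, only finitely many points of $\Kab$ have sufficiently small positive canonical height. So $x_n$ is preperiodic for large $n$. If $\theta$ has type $(0,\frac12,\frac12)$, we are done.

In the elliptic cases we obtain a number field $\K'$ and an elliptic curve with infinitely many torsion points of degree at most $6$ over $(\K')^c$. This is impossible. By the open image theorems~\cite{Ser72}, after enlarging $\K'$ the Galois image over $(\K')^c$ is open in $\mathrm{SL}_2(\widehat\Z)$ or, in the CM case, in the units of norm one of the completed endomorphism ring. In both cases the size of the orbit of a torsion point tends to infinity with its order.

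Finally let $\theta$ have type $(0,0)$. Change coordinates over a number field $\K'$ so that $g_m=b_mX^{\pm\deg g_m}$ with $b_m\in\K'$ for $m\in J$. By~\eqref{eq:bounded}, in the new coordinate $h(g_m(x_n))\le C$ for large $n$, with $C$ independent of $m$. Hence $h(\sigma x_n/x_n)\le2C/\deg g_m$ for all $\sigma\in G_{\K'}$. Positive heights in $(\K')^{\mathrm{ab}}$ are bounded away from zero~\cite{AZ}. So for large $n$ all these quotients are roots of unity, and a power of $x_n$ lies in $\K'$.

Schinzel's theorem~\cite[Theorem~2]{Sch} says that if $X^N-a$ has abelian Galois group over $\K'$, then $a^W$ is an $N$th power in $\K'$, where $W$ is the number of roots of unity in $\K'$. Thus, for $m\in J$ and large $n$, the point $g_m(x_n)$ belongs to
$$
\{z\in\ovQ^*\mid z^W\in\U\cdot(\K')^*,\ h(z)\le C\}.
$$
By Northcott's theorem this set is a finite union of cosets of $\U$. We may therefore assume that all $x_n$ lie in one coset $c\U$, and choose $m<m'$ in $J$ with $g_m(c)\U=g_{m'}(c)\U$. Then $g=f_{i_{m'}}\circ\cdots\circ f_{i_{m+1}}$ is a monomial that maps this coset to itself. All elements of the coset are preperiodic for $g$, and they include the infinitely many points $g_m(x_n)$ of $\cS$. \qed

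\section{Final comments and questions}

Our proofs are not effective: they give no value for $\varepsilon$ and no bound for $\#\cZ$.

The unramified Fontaine--Mazur conjecture~\cite[Conjecture~5a]{FM} predicts that every finitely ramified $\ell$-adic Lie extension is $\ell$-inertial, so the condition on inertia should be automatic. The Lie condition, however, cannot be relaxed to allow all finitely ramified pro-$\ell$ extensions. The backward orbit of a rational point under the non-exceptional polynomial $X^2-1$ generates a finitely ramified pro-$2$ extension.

For the fields $\K_\Gamma$, Theorem~\ref{thm:orb} gives the full analogue of~\cite[Theorem~1.4]{OY}. Corollary~\ref{cor:long} handles preperiodic points only over the fields $\Kab(\Gamma^{1/N^\infty})$ with $N$ fixed. Radicals of large prime order cannot occur along a backward orbit, but we do not know how to exclude them for periodic points. In particular, we do not solve~\cite[Problem~4.1]{OY}, which also involves collisions between different branches of an orbit.

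\begin{problem}
Does Theorem~\ref{thm:height} remain true with $\Kab\M$ replaced by $\K_\Gamma$?
\end{problem}

\end{document}
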